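\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Corol}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{example}[Th]{Example}

\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Simultaneous factorizations of a long cycle by colored permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\'eray and Vassilieva proved that the product of a long cycle and a random
colored permutation of $n$ points, with color classes of sizes
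$\lambda_1,\dots,\lambda_p$, is a long cycle with probability $1/(n-p+1)$.
We extend this to a closed formula for two colored permutations, the coloring
of one refining that of the other. When the two colorings coincide, both
products are long cycles with probability
\[\frac{n-\sum_i 1/\lambda_i}{(n-p)(n-p+1)(n-p+2)}.\]
For any fixed number of permutations sharing a coloring, we give an asymptotic
product formula which is uniform in $\lambda$. As a consequence, we
characterize the types for which the ratio $1/(n-p+1)$ holds asymptotically
for almost every individual coloring, and we find the limit laws in the other
cases. We also obtain an extension of Boccara's integral formula. The proofs
use invariants of the symmetric group in an exterior algebra.
\end{abstract}

\begin{keyword}
Colored Permutations, Long Cycle Factorization, Euler Tours, Exterior Algebra
\end{keyword}
\maketitle

\section{Introduction}

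Factorizations in the symmetric group $\Sy_n$ that involve two long cycles
(cycles of length $n$) are often counted by short formulae. Classical examples
are due to G.~Boccara \cite{Boc}, R.~Stanley \cite{Sta} and D.~Zagier
\cite{Zag}. One of the simplest concerns \emph{colored permutations}. These are
the pairs $(\beta,\pi)$, where $\pi$ is a set partition of $[n]$ (the
coloring) and $\beta$ lies in the group $\Sy_\pi$ of permutations preserving
each block of $\pi$. The \emph{type} of $\pi$, and of $(\beta,\pi)$, is the
integer partition formed by the block sizes. We write
$\gamma_n=(1\ 2\ \ldots\ n)$.

\begin{Th}[V.~F\'eray and E.~Vassilieva \cite{FV}]\label{th:FV}
Let $\lambda\vdash n$ have $p$ parts. For a uniform colored permutation
$(\beta,\pi)$ of type $\lambda$, the product $\gamma_n\beta^{-1}$ is a long
cycle with probability $1/(n-p+1)$.
\end{Th}

Much more is now known about a single product of this kind. The formulae of
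A.~Morales and E.~Vassilieva \cite{MV}, extended to any number of factors by
O.~Bernardi and A.~Morales \cite{BM}, determine the law of its cycle type.
R.~Chen \cite{Chen} refined Theorem \ref{th:FV} according to the cycle
structure of $\beta$ in each block. The way in which a product of two long
cycles separates marked points is described in \cite{BDMS,FR,Mui,Des}.

In these results the relative position of the coloring and the long cycle is
averaged out. They do not say whether $1/(n-p+1)$ is close to the truth for a
given coloring. The answer depends on the joint law of several products built
from \emph{the same} coloring, which is the subject of this paper.

\begin{Def}
For $\sigma\in\Sy_n$, let $X(\sigma,\pi)$ be the proportion of
$\beta\in\Sy_\pi$ such that $\sigma\beta^{-1}$ is a long cycle. We denote by
$X_\lambda$ the random variable $X(\gamma_n,\pi)$, where $\pi$ is a uniform
set partition of type $\lambda$.
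\end{Def}

By conjugation, $X_\lambda$ has the same law as $X(\gamma,\pi)$, where $\pi$
is fixed and $\gamma$ is a uniform long cycle. The moment $\EE X_\lambda^s$ is
the probability that $s$ independent uniform elements of $\Sy_\pi$ all give
long cycles. Theorem \ref{th:FV} is the case $s=1$. The case $s=2$ has an
answer which is almost as short.

\begin{Th}\label{th:second}
Let $\lambda\vdash n$ have $p<n$ parts. Then
\[\EE X_\lambda^2=\frac{n-\sum_{i=1}^p 1/\lambda_i}{(n-p)(n-p+1)(n-p+2)}.\]
\end{Th}

Theorems \ref{th:FV} and \ref{th:second} are the two extreme cases of the
following statement.

\begin{Th}[Main result]\label{th:main}
Let $\pi$ be a set partition of $[n]$ with blocks $\pi_1,\dots,\pi_p$ of sizes
$\lambda_1,\dots,\lambda_p$. Let $\pi'$ be obtained by cutting each $\pi_i$
into $\lambda_i-r_i$ blocks, and put $r=\sum_i r_i$. Take a long cycle
$\gamma$ and permutations $\beta\in\Sy_\pi$, $\beta'\in\Sy_{\pi'}$, uniformly
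and independently. Then $\gamma\beta^{-1}$ and $\gamma\beta'^{-1}$ are both
long cycles with probability
\begin{equation}\label{eq:main}
\frac{1}{(n-p+1)(r+1)}
\left(1+\frac{1}{n-p+2}\sum_{i=1}^p\frac{r_i(r-r_i)}{r\,\lambda_i}\right),
\end{equation}
where the sum is understood to be $0$ if $r=0$.
\end{Th}

If $\pi'$ consists of singletons, then $r=0$ and we recover Theorem
\ref{th:FV}. If $\pi'=\pi$, then $r_i=\lambda_i-1$ and
$\sum_i r_i(r-r_i)/\lambda_i=(r+1)(p-\sum_i1/\lambda_i)-r$, which gives
Theorem \ref{th:second}. In general, the sizes of the blocks of $\pi'$ play no
role. The two events are always nonnegatively correlated, and they are
independent exactly when at most one $r_i$ is nonzero.

For higher moments, we obtain an asymptotic formula which requires no
assumption on the shape of $\lambda$. Throughout the paper we set
\[m=n-p,\qquad \kappa_j=\sum_{i=1}^p\big(\lambda_i-\lambda_i^{2-j}\big)
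\quad(j\ge2).\]

\begin{Th}\label{th:moments}
Fix an integer $s\ge1$ and $\varepsilon\in(0,1)$. Uniformly over all
partitions $\lambda$ with $m\geq1$,
\[\EE X_\lambda^s=\big(1+O(m^{-1+\varepsilon})\big)
\prod_{j=2}^{s+1}\kappa_j^{\,(-1)^{j+1}\binom{s+1}{j}}.\]
\end{Th}

For $s=1,2,3$ the product is $1/\kappa_2$, $\kappa_3/\kappa_2^3$ and
$\kappa_3^4/(\kappa_2^6\kappa_4)$. We can now answer the question about
individual colorings.

\begin{Corol}\label{cor:law}
Consider a sequence of partitions $\lambda$ with $m\to\infty$, and let $p^*$
be the number of parts larger than $1$.
\begin{enumerate}[(i)]
\item $(n-p+1)X_\lambda$ tends to $1$ in probability if and only if
$p^*=o(m)$.
\item Suppose that, for each $d\ge2$, the sum of the parts equal to $d$,
divided by the sum of the parts larger than $1$, tends to a limit $a_d$ (this
always holds along a subsequence). Define $b_N\geq 0$ by
\[\sum_{N\ge2}b_NN^{-u}=-\log\Big(1-\sum_{d\ge2}a_dd^{-u}\Big)\qquad(u>0),\]
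and let $Y_N$ be independent Poisson variables with means $(N-1)b_N$. Then, in
distribution and with all moments,
\[(n-p+1)X_\lambda\longrightarrow
\Xi=\prod_{N\ge2}\Big(1-\frac1N\Big)^{Y_N}e^{(1-1/N)b_N}.\]
\end{enumerate}
\end{Corol}

Like Theorem \ref{th:FV}, the main result has an equivalent form in terms of
cycle types. For $\alpha\in\Sy_\pi$, put
$\phi_i(t)=\prod_c\big(t^{|c|}-(t-1)^{|c|}\big)$, where $c$ runs over the
cycles of $\alpha$ contained in $\pi_i$.

\begin{Th}[Corollary]\label{th:boccara}
Fix $\alpha\in\Sy_\pi$, and let $\gamma,\beta$ be as in Theorem \ref{th:main}.
Then $\gamma\alpha^{-1}$ and $\gamma\beta^{-1}$ are both long cycles with
probability
\begin{equation}\label{eq:boccara}
\frac1{m+1}\int_0^1\bigg(\prod_i\phi_i+\frac{t(1-t)}{m+2}
\sum_{i\ne j}\frac{\phi_i'\phi_j'}{\lambda_i}\prod_{l\ne i,j}\phi_l\bigg)dt,
\end{equation}
the sum being over ordered pairs.
\end{Th}

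For $p=1$, this reduces to Boccara's formula \cite{Boc} for the number of
factorizations of $\alpha$ into two long cycles. Finally, Proposition
\ref{prop:several} extends Theorem \ref{th:second} to products of any number
of colored factors, which is the setting of \cite{BM}.

\begin{Rem}[Euler tours]
The closest earlier work is written in another language. Draw an arc from the
block of $x$ to the block of $\sigma(x)$, for each $x\in[n]$. The resulting
digraph has $X(\sigma,\pi)\prod_i\lambda_i!$ Euler tours; see \cite{BM} for
the use of Euler tours in colored factorizations. For $\sigma=\gamma_n$ and
$\lambda=(2^p)$, this number was studied in \cite{ABCS} in connection with DNA
sequencing. For uniform $\sigma\in\Sy_n$ one gets the directed configuration
model, for which P.~Creed and M.~Cryan computed the first two moments
\cite[Theorem 2]{CC}. By equation \eqref{eq:shift} below, their second moment
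is equivalent to Theorem \ref{th:FV}. In the same way, Theorem \ref{th:second}
gives the exact third moment and Theorem \ref{th:moments} gives the
asymptotics of all moments, for every degree sequence.

Creed and Cryan also found a Poisson product limit for simple $d$-regular
digraphs with $d$ fixed, by small subgraph conditioning \cite{Jan}. Related
limits for sums of permutation matrices appear in \cite{CLZ}. The form of
$\Xi$ is the one suggested by these works. The contribution of Corollary
\ref{cor:law}(ii) is to allow arbitrary parts, bounded or not, and to give
convergence of all moments.
\end{Rem}

Our proofs are algebraic rather than bijective. Detecting long cycles by hook
characters, that is, by exterior powers, is classical \cite{Sta,Zag}. Averages
of determinants over $\Sy_n$ are central in \cite{MSS,HPS}, and the link
between moments and invariants is standard (see for instance \cite{Howe}). It
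is also known that a tensor product of three hook representations has at most
a one-dimensional space of invariants \cite{Rem,Ros}. The main step here is to
compute the norms of the projections of these invariants.
\medskip

\noindent{\em Outline of the paper.} Section \ref{sect:alg} expresses our
probabilities as sums over invariants. The sum is evaluated exactly in Section
\ref{sect:exact}, which proves Theorem \ref{th:main}. Section
\ref{sect:moments} treats higher moments and limit laws, and Section
\ref{sect:link} derives Theorem \ref{th:boccara}.

\section{Algebraic formulation of Theorem \ref{th:main}}\label{sect:alg}

In expectations, $\sigma$ is always a uniform element of $\Sy_n$ and $\gamma$
is a uniform long cycle. We write $(x)_k=x(x-1)\cdots(x-k+1)$.

\subsection{Long cycles and determinants}

The group $\Sy_n$ acts on the Euclidean space $\RR^n$, with basis
$e_1,\dots,e_n$, and on the hyperplane $V$ of vectors with sum zero. Let
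$P_\pi$ be the orthogonal projection onto the vectors that are constant on each
block of $\pi$; it preserves $V$. A linear map $M$ induces an endomorphism
$\Lambda(M)$ of the exterior algebra, and
\begin{equation}\label{eq:det}
\det(1-M)=\sum_k(-1)^k\tr\Lambda^k(M).
\end{equation}

\begin{Lem}\label{lem:avg}
The average of $\Lambda(\beta)$ over $\beta\in\Sy_\pi$ is $\Lambda(P_\pi)$.
\end{Lem}
\begin{proof}
Apply both operators to $e_{x_1}\wedge\dots\wedge e_{x_k}$. If two of the
$x_j$ share a block, both give $0$, since the transposition of these two points
changes the sign. Otherwise the $\beta(x_j)$ are independent and uniform in
their blocks, and we conclude by multilinearity.
\end{proof}

We have $\det_V(1-z\sigma)=(1-z)^{-1}\prod_c(1-z^{|c|})$, with one factor for
each cycle of $\sigma$. So $\det_V(1-\sigma)$ is $n$ if $\sigma$ is a long
cycle and $0$ otherwise. By \eqref{eq:det} and Lemma \ref{lem:avg},
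\[W_\pi(\sigma):={\det}_V(1-\sigma P_\pi)=n\,X(\sigma,\pi).\]

For any function $F$ on $\Sy_n$ we have
$\EE F(\gamma)=\EE[F(\sigma)\det_V(1-\sigma)]$. If $F$ is invariant under
right multiplication by $\Sy_{\pi'}$, averaging over this group gives
$\EE F(\gamma)=\EE[F(\sigma)W_{\pi'}(\sigma)]$. Therefore
\begin{equation}\label{eq:shift}
n^s\,\EE X_\lambda^s=\EE\big[W_\pi(\sigma)^{s+1}\big].
\end{equation}
Similarly, as $\Sy_{\pi'}\subseteq\Sy_\pi$, the probability
$\mathcal P=\EE[X(\gamma,\pi)X(\gamma,\pi')]$ of Theorem \ref{th:main}
satisfies
\begin{equation}\label{eq:triple}
n^2\,\mathcal P=\EE\big[W_\pi(\sigma)W_{\pi'}(\sigma)^2\big].
\end{equation}

\subsection{Invariants of the exterior algebra}

Let $E$ be $\RR^n$ or $V$, and let $\FF_q(E)$ be the exterior algebra of the
orthogonal sum of $q$ copies of $E$. It is graded by the degrees in the $q$
copies (the \emph{multidegree}), and $\Sy_n$ acts on it diagonally. We use the
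scalar product for which the monomials in an orthonormal basis are
orthonormal, and we omit the sign $\wedge$.

Linear maps $M_1,\dots,M_q$ of $E$ induce an algebra endomorphism
$\Lambda(M_1,\dots,M_q)$ of $\FF_q(E)$. The average of
$\Lambda(\sigma,\dots,\sigma)$ is the orthogonal projection onto the
invariants. Hence \eqref{eq:det} gives
\begin{equation}\label{eq:trace}
\EE\prod_{a=1}^q{\det}_E(1-\sigma M_a)
=\sum_v(-1)^{\deg v}\,
\frac{\langle v,\Lambda(M_1,\dots,M_q)v\rangle}{\|v\|^2},
\end{equation}
where $v$ runs over any homogeneous orthogonal basis of the invariants.

For $E=\RR^n$, let $\xi_x^a$ be the vector $e_x$ of the $a$-th copy. For
$S\subseteq[q]$, put $\xi_x^S=\prod_{a\in S}\xi_x^a$, in increasing order. Up
to sign, each monomial has the form $\xi_{x_1}^{S_1}\cdots\xi_{x_k}^{S_k}$,
with distinct points $x_j$ and nonempty sets $S_j$.

\begin{Def}
The \emph{profile} of this monomial is the family $\kk=(k_S)_{S\ne\emptyset}$,
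where $k_S$ is the number of $j$ with $S_j=S$. Its size is $|\kk|=k$. A
profile is \emph{admissible} if $k_S\le1$ whenever $|S|$ is odd.
\end{Def}

For each admissible profile of size $k\le n$, fix a corresponding list
$S_1,\dots,S_k$ and set
\[v_\kk=\sum_{x_1,\dots,x_k\text{ distinct}}
\xi_{x_1}^{S_1}\cdots\xi_{x_k}^{S_k}.\]

\begin{Lem}\label{lem:inv}
The $v_\kk$ form an orthogonal basis of the invariants of $\FF_q(\RR^n)$. The
scalar product of $v_\kk$ with any term of the sum defining it is
$\prod_Sk_S!$. The algebra of invariants is generated by the elements
$\psi_S=\sum_x\xi_x^S$, for $S\neq\emptyset$.
\end{Lem}
\begin{proof}
Up to sign, the orbits of monomials correspond to the profiles. The subgroup
fixing a monomial up to sign is generated by the transpositions of two points
carrying the same set $S$, possibly empty. Such a transposition acts by
$(-1)^{|S|}$. Thus an orbit sum vanishes if the profile is not admissible, and
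has no cancellation otherwise. This proves the first two claims. The last one
follows by induction on $k$, because $\psi_{S_1}\cdots\psi_{S_k}-v_\kk$ is an
invariant whose monomials involve fewer than $k$ points.
\end{proof}

\section{Exact computation for two permutations}\label{sect:exact}

Theorem \ref{th:main} is immediate for $n\le2$, so we assume $n\ge3$. Let
$p'=n-r$ be the number of blocks of $\pi'$.

\subsection{An orthogonal basis}

Choose an orthonormal basis $u_1,\dots,u_{n-1}$ of $V$ and disjoint sets of
indices $I,J$ such that $(u_i)_{i\in I}$ spans $P_\pi V$ and
$(u_i)_{i\in I\cup J}$ spans $P_{\pi'}V$. Then $|I|=p-1$ and $|J|=p'-p$. The
numbers
\[T_{ijk}=\sum_{x\in[n]}u_i(x)u_j(x)u_k(x)\]
are symmetric in $i,j,k$. A pointwise product of vectors constant on the blocks
of $\pi$ is again constant on these blocks, so
\begin{equation}\label{eq:vanish}
T_{ijk}=0\quad\text{if exactly two of the three indices lie in }I.
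\end{equation}

In $\FF_3(V)$, let $\theta_i^a$ be the vector $u_i$ of the $a$-th copy. Put
$\omega_{1,i}=\theta_i^2\theta_i^3$, $\omega_{2,i}=\theta_i^3\theta_i^1$,
$\omega_{3,i}=\theta_i^1\theta_i^2$, and
\[\omega_a=\sum_i\omega_{a,i},\qquad
\tau=\sum_{i,j,k}T_{ijk}\,\theta_i^1\theta_j^2\theta_k^3.\]

\begin{Lem}\label{lem:basis}
The nonzero elements among
$\omega^\dd=\omega_1^{d_1}\omega_2^{d_2}\omega_3^{d_3}$ and $\tau\omega^\dd$
have distinct multidegrees. They form an orthogonal basis of the invariants of
$\FF_3(V)$.
\end{Lem}
\begin{proof}
The orthogonal projection $\RR^n\to V$ induces an equivariant surjection of
algebras $\FF_3(\RR^n)\to\FF_3(V)$, which is also surjective on invariants. It
sends $\psi_S$ to $0$, to some $\pm\omega_a$, or to $\tau$, according as $|S|$
is $1$, $2$ or $3$. As $\tau$ has odd degree, $\tau^2=0$. So our elements span
the invariants, by Lemma \ref{lem:inv}. The multidegree of
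$\tau^e\omega^\dd$ is $(d_2+d_3+e,\,d_1+d_3+e,\,d_1+d_2+e)$, and it determines
$e\in\{0,1\}$ and $\dd$.
\end{proof}

\subsection{Proof of the main result}

Let $Q$ be the orthogonal projection $\Lambda(P_\pi,P_{\pi'},P_{\pi'})$. By
\eqref{eq:triple} and \eqref{eq:trace},
\begin{equation}\label{eq:twosums}
n^2\mathcal P=\sum_\dd\frac{\|Q\omega^\dd\|^2}{\|\omega^\dd\|^2}
-\sum_\dd\frac{\|Q(\tau\omega^\dd)\|^2}{\|\tau\omega^\dd\|^2},
\end{equation}
where the terms with zero denominator are omitted. We gather these norms in
generating polynomials. For $t=(t_1,t_2,t_3)\in\RR^3$, set
\[g=\exp(t_1\omega_1+t_2\omega_2+t_3\omega_3),\qquad
R=1+t_1^2+t_2^2+t_3^2,\qquad R_1=1+t_1^2.\]
Since $Q$ preserves multidegrees, the coefficient of $t^{2\dd}$ in
$\|Q(\tau^eg)\|^2$ is $\|Q(\tau^e\omega^\dd)\|^2/(d_1!\,d_2!\,d_3!)^2$. Lemma
\ref{lem:norm} below states that
\begin{equation}\label{eq:norms}
\|Qg\|^2=R^{p-1}R_1^{p'-p},\qquad
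\|Q(\tau g)\|^2=R^{p-1}R_1^{p'-p}
\Big(\frac A{R^2}+\frac B{RR_1}+\frac CR\Big),
\end{equation}
where
\begin{equation}\label{eq:ABC}
\begin{gathered}
A=\frac{(p-1)(p-2)}n,\qquad
C=\sum_{j=1}^p\frac{r_j^2}{\lambda_j}-\frac{r^2}n,\\
B+C=p-\sum_{j=1}^p\frac{r_j}{\lambda_j}-\frac{p^2-p+p'}n.
\end{gathered}
\end{equation}
Observe that $A=0$ if $p\le2$, that $B=0$ if $p=1$ or $p'=p$, and that $C=0$
if $p=1$ or $r=0$. So each nonzero term of $\|Q(\tau g)\|^2$ is a multiple of
some $R^aR_1^b$ with $a,b\ge0$ and $a+b\le n-3$. When $\pi$ and $\pi'$ consist
of singletons, $Q$ is the identity and \eqref{eq:norms} becomes
\begin{equation}\label{eq:fullnorms}
\|g\|^2=R^{n-1},\qquad\|\tau g\|^2=\frac{(n-1)(n-2)}n\,R^{n-3}.
\end{equation}

For a polynomial $F$ in $t_1^2,t_2^2,t_3^2$, define
\[\LL_N(F)=\sum_{d_1+d_2+d_3\le N}\frac{[t^{2\dd}]F}{[t^{2\dd}]R^N}.\]
Equation \eqref{eq:twosums} now reads
\[n^2\mathcal P=\LL_{n-1}\big(\|Qg\|^2\big)
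-\frac n{(n-1)(n-2)}\,\LL_{n-3}\big(\|Q(\tau g)\|^2\big).\]
The values $\LL_N(R^aR_1^b)$ are given by Lemma \ref{lem:dirichlet} below.
They yield
\[\mathcal P=\frac{(n+1)(n+2)/n-A}{(r+1)(m+2)(m+3)}
-\frac B{(r+1)(m+1)(m+2)}-\frac C{r(m+1)(m+2)},\]
where $C/r$ is read as $0$ if $r=0$. Now
$(n+1)(n+2)-(p-1)(p-2)=(n+p)(m+3)$ and $(m+1)(n+p)=n^2+n-p^2+p$. Using also
$p'+r=n$, we obtain
\begin{align*}
(r+1)(m+1)(m+2)\,\mathcal P&=\frac{(m+1)(n+p)}n-(B+C)-\frac Cr\\
&=\frac{n^2+n+p'+r}n-p+\sum_j\frac{r_j}{\lambda_j}
-\sum_j\frac{r_j^2}{r\lambda_j}\\
&=m+2+\sum_j\frac{r_j(r-r_j)}{r\lambda_j}.
\end{align*}
This is formula \eqref{eq:main}.\qed

\begin{example}
There are $15$ colorings of type $(2,2,2)$. The number $8X(\gamma_6,\pi)$
equals $1,2,3,4$ for $5,6,3,1$ of them respectively. Thus
$\EE X_\lambda=1/4$ and $\EE X_\lambda^2=3/40=(6-\frac32)/(3\cdot4\cdot5)$.

Now take $\pi=123|45$ and $\pi'=12|3|45$. The pair
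$(X(\gamma,\pi),X(\gamma,\pi'))$ is $(\frac13,\frac12)$ if the chords $12$ and
$45$ cross in $\gamma$, is $(\frac16,\frac14)$ if $4$ and $5$ are neighbors,
and is $(\frac13,\frac14)$ otherwise. These cases have probabilities
$\frac13,\frac12,\frac16$. So $\mathcal P=13/144$, in agreement with
\eqref{eq:main}.
\end{example}

\subsection{Technical lemmas}

\begin{Lem}\label{lem:norm}
Equations \eqref{eq:norms} hold, with the constants \eqref{eq:ABC}.
\end{Lem}
\begin{proof}
The algebra $\FF_3(V)$ is the graded tensor product, over the indices $l$, of
the algebras generated by $\theta_l^1,\theta_l^2,\theta_l^3$, and scalar
products factor accordingly. We have $Qg=\prod_{l\in I\cup J}g_l$, where
\[g_l=1+\sum_at_a\omega_{a,l}\quad(l\in I),\qquad
g_l=1+t_1\omega_{1,l}\quad(l\in J).\]
These factors have squared norms $R$ and $R_1$, which proves the first formula.

\smallskip\noindent{\em Computations at one index.}
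Put $\Theta_l=\theta_l^1\theta_l^2\theta_l^3$ and let $G$ be the $3\times3$
matrix $(\delta_{ab}+t_at_b)$. Then $\det G=R$, $Gt=Rt$, $G_{11}=R_1$ and
$G^{-1}=(\delta_{ab}-t_at_b/R)$.
\begin{itemize}
\item For $l\in I$, the three vectors $\theta_l^ag_l=\theta_l^a+t_a\Theta_l$
have Gram matrix $G$. Moreover
$\omega_{a,l}g_l=\omega_{a,l}=\frac{t_a}Rg_l+\eta_{a,l}$, where the
$\eta_{a,l}$ are orthogonal to $g_l$ and have Gram matrix $G^{-1}$.
\item For $l\in J$, we have $\theta_l^ag_l=\theta_l^a$ for $a=2,3$. Moreover
$\omega_{1,l}g_l=\frac{t_1}{R_1}g_l+\eta_{1,l}$, where $\eta_{1,l}$ is
orthogonal to $g_l$ and has squared norm $1/R_1$.
\end{itemize}

\noindent{\em An orthogonal decomposition.}
By \eqref{eq:vanish}, only the triples in $I^3$ and in $I\times J\times J$
contribute to $Q\tau$. With $\epsilon_{abc}$ the alternating symbol,
\begin{multline*}
Q\tau=\sum_{\substack{i,j,k\in I\\i<j<k}}T_{ijk}\sum_{a,b,c}
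\epsilon_{abc}\theta_i^a\theta_j^b\theta_k^c
+\sum_{\substack{i\in I,\ j,k\in J\\j\ne k}}
T_{ijk}\theta_i^1\theta_j^2\theta_k^3\\
+\sum_{i\in I}\Big(T_{iii}\Theta_i
+\sum_{l\in I\setminus\{i\}}T_{ill}\sum_a\theta_i^a\omega_{a,l}
+\sum_{l\in J}T_{ill}\theta_i^1\omega_{1,l}\Big).
\end{multline*}
Multiply by $Qg$ and split each $\omega_{a,l}g_l$ as above. This writes
$Q(\tau g)$ as the sum of the vectors listed below. In the list we omit the
factors $g_l$ at the indices not shown, and \emph{weight} means squared norm
divided by $\|Qg\|^2$. For $i\in I$ we put $\mu_i=\sum_{l\in I}T_{ill}$ and
$\nu_i=\sum_{l\in I\cup J}T_{ill}$.
\begin{enumerate}[(a)]
\item For $i<j<k$ in $I$, the vector
$T_{ijk}\sum\epsilon_{abc}(\theta_i^ag_i)(\theta_j^bg_j)(\theta_k^cg_k)$, of
weight $6T_{ijk}^2\det G/R^3=6T_{ijk}^2/R^2$.
\item For $i\in I$ and $j\ne k$ in $J$, the vector
$T_{ijk}(\theta_i^1g_i)\theta_j^2\theta_k^3$, of weight $T_{ijk}^2/(RR_1)$.
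\item For $i\ne l$ in $I$, the vector
$T_{ill}\sum_a(\theta_i^ag_i)\eta_{a,l}$, of weight
$T_{ill}^2\tr(GG^{-1})/R^2=3T_{ill}^2/R^2$.
\item For $i\in I$ and $l\in J$, the vector $T_{ill}(\theta_i^1g_i)\eta_{1,l}$,
of weight $T_{ill}^2/(RR_1)$.
\item For $i\in I$, the vector
\begin{multline*}
T_{iii}\Theta_i+\frac{\mu_i-T_{iii}}R\sum_at_a\theta_i^ag_i
+\frac{(\nu_i-\mu_i)t_1}{R_1}\theta_i^1g_i\\
=\frac{T_{iii}}R\Big(\Theta_i-\sum_at_a\theta_i^a\Big)
+\sum_aw_a\theta_i^ag_i,
\end{multline*}
where $w=\frac{\mu_i}R\,t+\frac{\nu_i-\mu_i}{R_1}(t_1,0,0)$. The vector in
parentheses has squared norm $R$ and is orthogonal to each $\theta_i^ag_i$. So
the weight is
\[\frac{T_{iii}^2}{R^2}+\frac{\langle w,Gw\rangle}R
=\frac{T_{iii}^2}{R^2}+\frac{\mu_i^2}R\Big(1-\frac1R\Big)
+\frac{\nu_i^2-\mu_i^2}R\Big(1-\frac1{R_1}\Big).\]
\end{enumerate}
These vectors are pairwise orthogonal. Indeed, any two of them differ in the
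set of indices at which they have odd degree, or in the presence of a factor
$\eta$ instead of $g_l$ at some index, or by the exchange of $j$ and $k$ in
(b). Let $\Sigma_0$ and $\Sigma_1$ be the sums of $T_{ijk}^2$ over $I^3$ and
over $I\times J\times J$. Adding the weights gives the second formula of
\eqref{eq:norms}, with
\[A=\Sigma_0-\|\mu\|^2,\qquad C=\|\nu\|^2,\qquad A+B+C=\Sigma_0+\Sigma_1.\]

\noindent{\em The constants.}
Viewing the projections as $n\times n$ matrices, we have
\[\sum_{i\in I}u_i(x)u_i(y)=P_\pi(x,y)-\tfrac1n,\qquad
\sum_{i\in I\cup J}u_i(x)u_i(y)=P_{\pi'}(x,y)-\tfrac1n.\]
Together with \eqref{eq:vanish}, this gives
\begin{align*}
\Sigma_0+\Sigma_1
&=\sum_{x,y}\big(P_\pi(x,y)-\tfrac1n\big)\big(P_{\pi'}(x,y)-\tfrac1n\big)^2\\
&=\sum_{j=1}^p\frac{\lambda_j-r_j}{\lambda_j}-\frac{2p}n+\frac1n-\frac{p'-1}n.
\end{align*}
Next, $\nu_i=\sum_xu_i(x)P_{\pi'}(x,x)$. So the $\nu_i$ are the coordinates of
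the projection onto $P_\pi V$ of the diagonal of $P_{\pi'}$. On $\pi_j$ this
projection takes the value $(\lambda_j-r_j)/\lambda_j-p'/n=r/n-r_j/\lambda_j$.
Hence
\[\|\nu\|^2=\sum_j\lambda_j\Big(\frac rn-\frac{r_j}{\lambda_j}\Big)^2
=\sum_j\frac{r_j^2}{\lambda_j}-\frac{r^2}n.\]
Applied with $\pi'=\pi$, the last two formulae give $\Sigma_0=h-(3p-2)/n$ and
$\|\mu\|^2=h-p^2/n$, where $h=\sum_j1/\lambda_j$. The values \eqref{eq:ABC}
follow.
\end{proof}

\begin{Lem}\label{lem:dirichlet}
For integers $a,b\ge0$ with $a+b\le N$,
\[\LL_N(R^aR_1^b)=\frac{(N+1)(N+2)(N+3)}{(N-a-b+1)(N-a+2)(N-a+3)}.\]
\end{Lem}
\begin{proof}
Put $d_0=N-d_1-d_2-d_3$. Dirichlet's integral over the simplex $y_i\geq0$,
$y_0+y_1+y_2+y_3=1$ gives
\[\frac1{[t^{2\dd}]R^N}=\frac{d_0!\,d_1!\,d_2!\,d_3!}{N!}
=(N+3)_3\int y_0^{d_0}y_1^{d_1}y_2^{d_2}y_3^{d_3}\,dy_0\,dy_1\,dy_2.\]
So $\LL_N(R^aR_1^b)$ is $(N+3)_3$ times the integral of
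$(y_0+y_1)^by_0^{N-a-b}$. With $y_0=uv$ and $y_1=u(1-v)$, this integral becomes
$\int_0^1u^{N-a+1}(1-u)\,du\int_0^1v^{N-a-b}\,dv$.
\end{proof}

\subsection{Products of several colored permutations}

Let $\pi^{(1)},\dots,\pi^{(\ell)}$ be independent uniform set partitions of
$[n]$ of prescribed types. Let $p_j$ be the number of blocks of $\pi^{(j)}$
and $h_j$ the sum of the reciprocals of their sizes. Given these colorings,
let $X$ be the probability that $\gamma_n\beta_1^{-1}\cdots\beta_\ell^{-1}$ is
a long cycle, for independent uniform $\beta_j\in\Sy_{\pi^{(j)}}$. The mean of
$X$ is determined by \cite{BM} and depends only on $n$ and the $p_j$. Its
second moment involves one more number for each factor.

\begin{Prop}\label{prop:several}
For $n\geq3$,
\begin{multline*}
n^2\,\EE X^2=\sum_{k=0}^{n-1}\binom{k+2}2\prod_{j=1}^\ell
\frac{(p_j-1)_k}{(n-1)_k}\\
-\sum_{k=0}^{n-3}\binom{k+2}2\prod_{j=1}^\ell
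\frac{(p_j-1)_{k+2}+(nh_j-p_j^2)(p_j-2)_k}{(n-1)_{k+2}}.
\end{multline*}
\end{Prop}
\begin{proof}
Put $P_j=P_{\pi^{(j)}}$ and $M=P_1\cdots P_\ell$. By Lemma \ref{lem:avg},
$nX=\det_V(1-\gamma_nM)$. After conjugation we get
$n^2\EE X^2=\EE[\det_V(1-\sigma)\det_V(1-\sigma M)^2]$. We apply
\eqref{eq:trace} to $\Lambda(1,M,M)=\prod_j\Lambda(1,P_j,P_j)$, whose factors
are independent.

The mean of $\Lambda(1,P_j,P_j)$ commutes with $\Sy_n$ and preserves
multidegrees. It therefore multiplies each basis vector $v$ of Lemma
\ref{lem:basis} by a scalar, which is $\|\Lambda(1,P_j,P_j)v\|^2/\|v\|^2$. The
maps $\Lambda(1,P_j,P_j)$ and $\Lambda(P_j,P_j,P_j)$ agree on the $\omega_a$,
and on $\tau$ by \eqref{eq:vanish}. So the scalar can be read from
\eqref{eq:norms} and \eqref{eq:fullnorms} with $\pi=\pi'=\pi^{(j)}$, where
$B=0$ and $C=h_j-p_j^2/n$. For $v=\omega^\dd$ and $v=\tau\omega^\dd$ with
$d_1+d_2+d_3=k$, we find the two fractions of the statement. There are
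$\binom{k+2}2$ such triples $\dd$.
\end{proof}

\section{Higher moments and limit laws}\label{sect:moments}

\subsection{Proof of Theorem \ref{th:moments}}

Suppose that $\{x\}$ is a block of $\pi$, with $n\geq 2$, and denote by a tilde
the removal of $x$ from the cycle notation. For a long cycle $\gamma$ and
$\beta\in\Sy_\pi$, the product $\gamma\beta^{-1}$ does not fix $x$, and
removing $x$ from it gives $\tilde\gamma\tilde\beta^{-1}$. So one product is a
long cycle if and only if the other is. Moreover $\tilde\gamma$ is uniform if
$\gamma$ is. Thus deleting the parts equal to $1$ changes neither the law of
$X_\lambda$, nor $m$, nor the $\kappa_j$.

\emph{In the rest of this section, all parts are at least $2$.} Then
$m\le n\le2m$, and the numbers
\[\rho_j=\frac1n\sum_i\lambda_i^{2-j}\]
satisfy $\rho_1=1$ and $\rho_j=1-\kappa_j/n\le1/2$ for $j\ge2$.

Put $q=s+1$. For an admissible profile $\kk$ of size $k$, define
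\[c_\kk=\frac{\langle v_\kk,\Lambda(P_\pi,\dots,P_\pi)v_\kk\rangle}
{\|v_\kk\|^2}\ge0,\qquad
\bar c_\kk=\prod_S\rho_{|S|}^{\,k_S},\]
with $c_\kk=0$ if $k>n$. Let $\delta=(1-2^{-q})^{1/q}<1$. Lemmas
\ref{lem:close} and \ref{lem:decay} below imply
\begin{equation}\label{eq:interp}
|c_\kk-\bar c_\kk|\le\Big(\frac{(q+1)^2k^2}n\Big)^{1-\varepsilon}
\big(2^q\delta^k\big)^\varepsilon.
\end{equation}

Write $z^S=\prod_{a\in S}z_a$. Formula \eqref{eq:trace}, with $E=\RR^n$ and
$M_a=z_aP_\pi$, reads
\[\prod_{a=1}^q(1-z_a)\cdot\EE\prod_{a=1}^q{\det}_V(1-z_a\sigma P_\pi)
=\sum_\kk c_\kk\prod_S\big((-1)^{|S|}z^S\big)^{k_S}.\]
In an admissible profile, $k_S$ ranges over $\{0,1\}$ for odd $|S|$ and over
all nonnegative integers for even $|S|$. Hence, near $z=(1,\dots,1)$,
\[\prod_{a=1}^q(1-z_a)\cdot\prod_{|S|\ge2}
\big(1-\rho_{|S|}z^S\big)^{(-1)^{|S|+1}}
=\sum_\kk\bar c_\kk\prod_S\big((-1)^{|S|}z^S\big)^{k_S}.\]
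Subtract the two identities and apply $\partial_{z_1}\cdots\partial_{z_q}$ at
$z=(1,\dots,1)$. A term of size $k$ is multiplied by at most $k^q$, and there
are at most $(k+1)^{2^q}$ profiles of size $k$. By \eqref{eq:interp},
\[\EE\big[W_\pi(\sigma)^q\big]
=\prod_{j=2}^q\Big(\frac{\kappa_j}n\Big)^{(-1)^{j+1}\binom qj}
+O(n^{-1+\varepsilon}),\]
with a constant depending only on $q$ and $\varepsilon$. As
$1/2\le\kappa_j/n\le1$, the product is bounded away from $0$. Its exponents
add up to $-s$, so the theorem follows from \eqref{eq:shift}.\qed

\subsection{Two estimates}

We first interpret $c_\kk$, for $k\le n$, by a random experiment. Choose
distinct points $x_1,\dots,x_k$ uniformly. For each $j$ and each $a\in S_j$,
put a token with label $a$ on $x_j$. Then choose independent uniform
$\beta_1,\dots,\beta_q\in\Sy_\pi$ and move this token to
$y_{j,a}=\beta_a(x_j)$. Set
\[Z=\frac1{\prod_Sk_S!}\Big\langle v_\kk,\
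\prod_{j=1}^k\prod_{a\in S_j}\xi^a_{y_{j,a}}\Big\rangle.\]
By Lemma \ref{lem:inv}, $Z\in\{0,\pm1\}$ and $\|v_\kk\|^2=(n)_k\prod_Sk_S!$.
By Lemma \ref{lem:avg}, we thus have $c_\kk=\EE Z$.

\begin{Lem}\label{lem:close}
$|c_\kk-\bar c_\kk|\le(q+1)^2k^2/n$.
\end{Lem}
\begin{proof}
This is clear if $k>n$. Otherwise, consider a second experiment, in which the
$x_j$ are independent and uniform in $[n]$ and each token moves independently
to a uniform point of its block. Let $Y$ be the indicator of the event that,
for each $j$, the points $y_{j,a}$ ($a\in S_j$) coincide. Its mean in the second
experiment is $\bar c_\kk$.

Call an outcome \emph{separated} if the $k$ sets
$\{x_j\}\cup\{y_{j,a}:a\in S_j\}$ are disjoint. On such an outcome $Z=Y$.
Indeed, if $Y=1$ the monomial defining $Z$ is a term of $v_\kk$, and if $Y=0$
it involves more than $k$ points.

Let $\zeta$ and $\bar\zeta$ be the probabilities of not being separated in the
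first and second experiments. In the second one all the points are uniform in
$[n]$, and independent for different $j$. So
$\bar\zeta\le\binom k2(q+1)^2/n$. Each separated outcome is at least as likely
in the first experiment as in the second, because the powers of $n$ and of the
$\lambda_i$ in the denominator of its probability become falling factorials.
Therefore
$|c_\kk-\bar c_\kk|\le(\bar\zeta-\zeta)+\zeta+\bar\zeta=2\bar\zeta$.
\end{proof}

\begin{Lem}\label{lem:decay}
Both $c_\kk$ and $\bar c_\kk$ are at most $2^q\delta^k$.
\end{Lem}
\begin{proof}
By admissibility, at most $q$ of the sets $S_j$ are singletons. So
$\bar c_\kk\le2^{q-k}\le2^q\delta^k$.

For $c_\kk$, condition on $x_1,\dots,x_k$ in the first experiment. If two
tokens with the same label start in the same block, then
$\Lambda(P_\pi,\dots,P_\pi)$ kills the starting monomial, and the conditional
mean of $Z$ is $0$. Otherwise, the tokens move independently and each block
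holds at most $q$ of them. In particular, at least $k/q$ blocks are occupied.

Mark one token in each occupied block. In a block of size $\lambda_i\ge2$, the
marked token ends alone on its point with probability at least
$(1-1/\lambda_i)^{q-1}\ge2^{1-q}$, independently of the other blocks. The
number $U$ of marked tokens ending alone thus satisfies
$\EE\,2^{-U}\le(1-2^{-q})^{k/q}=\delta^k$. If $Z\ne0$, the final monomial has
profile $\kk$, which forces $U\le q$. By Markov's inequality, this has
probability at most $2^q\delta^k$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:law}}

(i) By Theorems \ref{th:FV} and \ref{th:main}, the variable $(m+1)X_\lambda$
has mean $1$ and variance
\[\frac1{m+2}\sum_{i:\,\lambda_i\ge2}\Big(1-\frac1{\lambda_i}\Big)
\Big(1-\frac{\lambda_i-1}m\Big).\]
In this sum, the first factors lie in $[\frac12,1]$. The second ones are
nonnegative and add up to $p^*-1$. So
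\[\frac{p^*-1}{2(m+2)}\le\Var\big((m+1)X_\lambda\big)\le\frac{p^*-1}{m+2}.\]
By Theorem \ref{th:moments}, the third moment of $(m+1)X_\lambda$ is bounded,
so its square is uniformly integrable. Convergence to $1$ in probability is
therefore equivalent to convergence of the variance to $0$.

(ii) Put $L(u)=\sum_Nb_NN^{-u}$. Since $\sum_da_d\le1$, we have
$L(u)\le-\log(1-2^{-u})$. For $j\ge2$, the parts larger than $D$ contribute at
most $1/D$ to $\rho_j$. Hence $\rho_j\to\sum_da_dd^{1-j}$, that is,
$\kappa_j/n\to e^{-L(j-1)}$. As $m=\kappa_2$, Theorem \ref{th:moments} shows
that $\log\EE[((m+1)X_\lambda)^s]$ tends to
\begin{multline}\label{eq:limit}
\sum_{j=2}^{s+1}(-1)^j\binom{s+1}jL(j-1)-sL(1)\\
=\sum_{N\ge2}(N-1)b_N\Big[\Big(1-\frac1N\Big)^s-1+\frac sN\Big].
\end{multline}
The equality follows by comparing the coefficients of $b_N$ with the binomial
theorem.

The $N$-th term on the right is nonnegative, and it is the logarithm of the
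$s$-th moment of the $N$-th factor of $\Xi$. These factors are independent
with mean $1$. So the partial products form a martingale with bounded moments
of every order. It follows that $\Xi$ is well defined and that
\eqref{eq:limit} equals $\log\EE\,\Xi^s$.

It remains to check that the law of $\Xi$ is determined by its moments. For
$0<u\le1$, the $N$-th term of \eqref{eq:limit} is at most
$b_N\min(s,s^2/N)\le b_Ns^{1+u}N^{-u}$. Taking $u=1/\log s$ for $s\ge3$, we get
\[\log\EE\,\Xi^s\le e\,s\,L(1/\log s)=O(s\log\log s).\]
Thus $\Xi$ has an entire moment generating function, and the method of moments
applies.\qed

\section{Link between Theorems \ref{th:main} and \ref{th:boccara}}
\label{sect:link}

Let $f(\alpha)$ be the probability considered in Theorem \ref{th:boccara}, and
let $\hat f(\alpha)$ be the expression \eqref{eq:boccara}. Both are class
functions on $\Sy_\pi$. The next lemma plays the role of the change of basis
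between power sums and monomial symmetric functions in \cite{FV}.

\begin{Lem}\label{lem:class}
A class function on $\Sy_\pi$ is zero if its average over $\Sy_{\pi'}$ is zero
for every refinement $\pi'$ of $\pi$.
\end{Lem}
\begin{proof}
Suppose that it is not zero. Among the permutations on which it does not
vanish, take $\alpha$ with the most cycles, and let $\pi'$ be its partition
into cycles. An element of $\Sy_{\pi'}$ either is conjugate to $\alpha$ in
$\Sy_{\pi'}$ or has more cycles. So the average over $\Sy_{\pi'}$ is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:boccara}]
By Theorem \ref{th:main}, the average of $f$ over $\Sy_{\pi'}$ is
\eqref{eq:main}. Let us compute that of $\hat f$. The polynomial $\phi_i(t)$ is
the determinant of $t+(1-t)\alpha$ on $\RR^{\pi_i}$, so it is a linear
combination of traces on exterior powers. By Lemma \ref{lem:avg}, its average
is the determinant of $t+(1-t)P_{\pi'}$ on $\RR^{\pi_i}$, which is $t^{r_i}$.

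The restrictions of a uniform $\alpha\in\Sy_{\pi'}$ to the blocks $\pi_i$ are
independent, and \eqref{eq:boccara} is linear in each $\phi_i$. So the average
of $\hat f$ is
\[\frac1{m+1}\int_0^1\Big(t^r+\frac{t^{r-1}(1-t)}{m+2}
\sum_i\frac{r_i(r-r_i)}{\lambda_i}\Big)dt,\]
where the second term is absent if $r=0$. Since
$\int_0^1t^{r-1}(1-t)\,dt=1/(r(r+1))$, this is again \eqref{eq:main}. Lemma
\ref{lem:class} gives $f=\hat f$.
\end{proof}

\begin{Rem}
The same computation shows that Theorem \ref{th:boccara} implies Theorem
\ref{th:main}. We do not know a bijective proof of either statement. In view
of \cite{FV}, it is natural to ask for one, at least for Theorem
\ref{th:second}.
\end{Rem}

\end{document}
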